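\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Act}{\mathbf{A}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Periodic approximations using the Cauchy transform]
{Periodic approximations of irrational pseudo-rotations using the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

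\begin{document}

\begin{abstract}
We give a short proof of Bramham's theorem that a smooth irrational pseudo-rotation of the
closed disk is a uniform limit of smooth conjugates of rational rotations. No assumption is made
on the boundary map. After doubling the disk and taking logarithms, Floer's equation becomes a
scalar $\dbar$-equation with a bounded Lipschitz right hand side. Schauder's fixed point theorem and
Liouville's theorem then provide the foliation from which the periodic maps are read off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Let $D\subset\C$ be the closed unit disk, $\omega_0$ its standard area form, and $R_\theta$ the
rotation $z\mapsto e^{i\theta}z$. We write $\Diff^\infty_+(D)$ and $\Diff^\infty(D,\omega_0)$ for the
groups of smooth diffeomorphisms preserving the orientation and $\omega_0$ respectively. An
\emph{irrational pseudo-rotation} is an element of $\Diff^\infty(D,\omega_0)$ which fixes $0$ and
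has no other periodic point. Such maps can be ergodic \cite{AK}. In response to Katok's question on
approximating zero entropy systems by integrable ones, Bramham proved the following.

\begin{theorem}[Bramham \cite{Br1}]\label{T:main}
For every irrational pseudo-rotation $\varphi$ there are maps $g_k\in\Diff^\infty_+(D)$ with
$g_k(0)=0$, and rationals $p_k/q_k$ with an irrational limit, such that
$g_k^{-1}R_{2\pi p_k/q_k}g_k\to\varphi$ uniformly on $D$.
\end{theorem}

The original proof rests on finite energy foliations. It uses the compactness theorem of symplectic
field theory, Fredholm theory and automatic transversality, the intersection theory of punctured
curves, and Herman's linearization theorem for circle diffeomorphisms. We give a proof that needs
none of these. Its analytic tools are Schauder's fixed point theorem and the basic
properties of the Cauchy transform. What we establish directly is the next statement, from which
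theorem \ref{T:main} follows by classical facts about homeomorphisms of the disk.

\begin{theorem}\label{T:quant}
For every irrational pseudo-rotation $\varphi$ there are $\alpha\in\R$ and $\eps_0,C>0$ with the
following property. If $p$ and $q\geq4$ are integers and $|q\alpha-p|<\eps\leq\eps_0$, then there is an
orientation preserving homeomorphism $\psi$ of $D$, with rotation number $p/q$ on $\partial D$, such that
\[
   \psi(0)=0,\qquad \psi^q=\id_D,\qquad \sup_D|\psi-\varphi|\leq C\sqrt{\eps}.
\]
\end{theorem}

\subsection{Idea of the proof}
We keep Bramham's plan. Let $X_t$ be a Hamiltonian vector field generating $\varphi$. One looks for a
family of solutions of Floer's equation
\begin{equation}\label{E:Floer}
   \partial_su+i\big(\partial_tu-X_t(u)\big)=0
\end{equation}
which are $q$-periodic in $t$, have small energy, and pass exactly once through each point. If the
family is invariant under $t\mapsto t+1$, then $u(0,0)\mapsto u(0,1)$ is a map of period $q$, and it is
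close to $\varphi$ because the energy is small. The simplification is in how the family is found.

First we reflect $\varphi$ in $\partial D$. This gives a map of the sphere whose only periodic points
are $0$ and $\infty$, whatever the boundary map may be. The reflected vector field is only
Lipschitz, but that will be enough.

Next we put $u=e^w$. In the coordinate $w$ the vector field is bounded and Lipschitz on the whole plane.
For large $|s|$ we replace it by the generator of the rotation $R_{2\pi p/q}$. The resulting equation has
the form $\dbar W=F(s,t,W)$, where $F$ is bounded, Lipschitz, and compactly supported in $s$. Schauder's
theorem gives a bounded solution through every point, and Liouville's theorem shows that it is
unique. By uniqueness the family has every symmetry of the equation. The shift in $t$ gives the periodic
map, and the reflection shows that this map preserves $D$.

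Finally, suppose the equation is unmodified on a long interval of $s$. Then each solution must come
close to a periodic orbit somewhere on either side of $s=0$. The only candidates are $0$ and $\infty$, with
actions $\pm\pi(q\alpha-p)$. So the energy near $s=0$ is at most about $2\pi|q\alpha-p|$.
Here $\alpha$ is \emph{defined} by the action of the fixed point. That it equals the boundary rotation
number comes out only at the end.

\subsection{Related results in the literature}
The only other proof we know of is by Le Calvez \cite{LC}, who replaces pseudoholomorphic curves by the gradient
flow of a generating function and constructs an invariant disk from a dominated structure for this flow.
His argument applies to $C^1$ maps, which ours does not, but it assumes that the boundary map is
differentiably conjugate to a rotation. He too extends the map beyond $D$, in his case by an integrable twist,
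and under his hypothesis he obtains the square root rate of theorem \ref{T:quant}. Bramham works with
equation \eqref{E:Floer} directly in \cite{Br2}, taking the solutions from \cite{Br1}.
Foliations by Floer cylinders on closed surfaces are studied by Connery-Grigg \cite{CG}.

The method of section \ref{S:construction}, which fills a product by graphs of solutions of a nonlinear
$\dbar$-equation, is due to Chirka and Chirka--Rosay \cite{Ch,CR}. It was devised for a generalized Hartogs
lemma and later used to extend holomorphic motions, see \cite{GJW}. Cutting off the Hamiltonian in $s$, with the
accompanying energy identity, is standard in Floer theory \cite{Sa}. Doubling along the boundary, the
similarity principle \cite{Ve}, and the Courant--Lebesgue choice of a short circle are classical.
Our contribution is to combine these so that they replace the theory of finite energy foliations in this problem.

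\section{Irrational pseudo-rotations and their doubles}\label{S:double}
We fix an irrational pseudo-rotation $\varphi$ for the rest of the paper. Tangent vectors and
Euclidean gradients are written as complex numbers, and $\langle a,b\rangle=\Re(\bar ab)$.

\subsection{A generating Hamiltonian}
It is a standard consequence of theorems of Smale and Moser that any element of
$\Diff^\infty(D,\omega_0)$ is joined to the identity by a smooth path in this group, see
\cite[section 2]{Br2}. Let $f^t$, $t\in[0,1]$, be such a path for $\varphi$, stationary near $t=0$ and $t=1$.
We can make it fix the origin. Indeed, let $\kappa$ be a cutoff function which vanishes near $\partial D$ and
equals $1$ on a round disk containing the loop $m(t)=f^t(0)$. The time-one map $T_m$ of the
Hamiltonian $z\mapsto\kappa(z)\langle-im,z\rangle$ sends $0$ to $m$, and we replace $f^t$ by $T_{m(t)}^{-1}f^t$.

Thus there is $H\in C^\infty(\R/\Z\times D,\R)$ such that the vector field $X_t=i\nabla H_t$ and its flow
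$\varphi^t$ satisfy
\[
   H_t|_{\partial D}=0,\qquad X_t(0)=0,\qquad \varphi^1=\varphi.
\]
We define
\begin{equation}\label{E:alpha}
   \alpha:=-\frac1\pi\int_0^1H_t(0)\,dt.
\end{equation}

\subsection{The double}
Let $\sigma(z)=1/\bar z$ be the reflection of $\Chat=\C\cup\{\infty\}$ in $\partial D$. Extend
$H_t$, $X_t$ and $\varphi^t$ to $\Chat$ by requiring
\[
   H_t\circ\sigma=-H_t,\qquad \sigma_*X_t=X_t,\qquad \varphi^t\circ\sigma=\sigma\circ\varphi^t.
\]
These rules are consistent on $\partial D$, where $H_t$ vanishes and $X_t$ is tangent to the circle.
For every integer $q\geq1$ the only fixed points of $\varphi^q$ on $\Chat$ are $0$ and $\infty$.

We also double the Euclidean metric. A vector $v$ at $z\in\C$ has norm
$\|v\|:=\min(1,|z|^{-2})\,|v|$, and $d$ denotes the associated length distance on $\Chat$. Then $\sigma$ is an
isometry. A path from $D$ to $\{|z|\geq2\}$ has length at least $1/2$, so
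\begin{equation}\label{E:compare}
   |z-z'|\leq4\,d(z,z')\qquad\text{if } z\in D \text{ and } d(z,z')<1/2.
\end{equation}
The flow is smooth on each of the two closed hemispheres. Hence for each $T>0$ the maps
$(\varphi^t)^{\pm1}$, $|t|\leq T$, have a common Lipschitz constant $\Lambda_T$ with respect to $d$.

\begin{lemma}\label{L:shadow}
Let $\tau\mapsto(t(\tau),z(\tau))\in[-T,T]\times\C$, $\tau\in[0,\ell]$, be a $C^1$ path, and let $c$ be
the trajectory of $X_t$ with $c(t(0))=z(0)$. Then
\[
   \max_\tau\, d\big(z(\tau),c(t(\tau))\big)\leq\Lambda_T^2\int_0^\ell\|z'-t'X_t(z)\|\,d\tau.
\]
\end{lemma}
\begin{proof}
Put $y(\tau)=(\varphi^{t(\tau)})^{-1}(z(\tau))$. Then
\begin{align*}
   d\big(y(\tau+h),y(\tau)\big)&\leq\Lambda_T\,d\big(z(\tau+h),\varphi^{t(\tau+h)}(y(\tau))\big)\\
   &=\Lambda_T\|z'-t'X_t(z)\|\,|h|+o(h).
\end{align*}
Integrate this to bound $d(y(\tau),y(0))$, and apply $\varphi^{t(\tau)}$.
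\end{proof}

\subsection{Logarithmic coordinates}
On $\C\setminus\{0\}$ write $z=e^w$ with $w=x+i\theta$. The reflection becomes $w\mapsto-\bar w$,
the squared norm $\|\cdot\|^2$ becomes $\rho(x)|\cdot|^2$ where $\rho(x):=e^{-2|x|}$, and $X_t$ becomes
\[
   V_t(w):=e^{-w}X_t(e^w).
\]
We abbreviate $H_t(e^w)$ to $H_t(w)$. This is a $C^1$ function, being the odd extension of a smooth function on
$\{x\leq0\}$ which vanishes on $\{x=0\}$. With the gradient taken in $w$,
\begin{equation}\label{E:V}
   V_t(-\bar w)=-\overline{V_t(w)},\qquad \rho V_t=i\nabla H_t.
\end{equation}
The first identity is $\sigma_*X_t=X_t$. The second is the chain rule on $\{x\leq0\}$, and
follows from the first on $\{x\geq0\}$. We also set
\[
   \mu(x):=\int_0^x\rho,
\]
so that $\mu$ is odd, $|\mu|<1/2$, and $\mu=(|z|^2-1)/2$ on $D\setminus\{0\}$.

\begin{lemma}\label{L:Lip}
The function $(t,w)\mapsto V_t(w)$ is bounded and Lipschitz on $\R\times\C$. The vector fields $X_t$ are
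Lipschitz on $\C$ for the Euclidean metric, uniformly in $t$.
\end{lemma}
\begin{proof}
As $X_t(0)=0$, both $X_t(z)$ and $\partial_tX_t(z)$ are $O(|z|)$ on $D$. So $V$ and its first
derivatives are bounded on $\{x\leq0\}$, and by \eqref{E:V} on $\{x\geq0\}$. Since $V$ is continuous, this
proves the first claim. The second follows by differentiating $X_t(z)=zV_t(\log z)$.
\end{proof}

\section{Foliations by Floer cylinders}\label{S:foliation}
Fix integers $p$ and $q\geq1$ and a real number $L\geq2$, and put $\beta:=2\pi p/q$.
Let $\chi:\R\to[0,1]$ be a smooth, even, compactly supported function which equals $1$ on $[-L,L]$ and is
non-increasing on $[0,\infty)$. Define
\[
   H^s_t:=\chi(s)H_t+(1-\chi(s))\beta\mu,\qquad V^s_t:=\chi(s)V_t+(1-\chi(s))i\beta.
\]
By \eqref{E:V} we have $\rho V^s_t=i\nabla H^s_t$.

\begin{definition}\label{D:leaf}
A \emph{leaf} is a $C^1$ map $w:\R^2\to\C$ such that
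\begin{equation}\label{E:leaf}
   \partial_sw+i\big(\partial_tw-V^s_t(w)\big)=0
\end{equation}
and such that $w(s,t)-i\beta t$ is bounded and $q$-periodic in $t$.
\end{definition}

If $w$ is a leaf then $u=e^w$ is $q$-periodic in $t$, each loop $u(s,\cdot)$ winds $p$ times around the
origin, and $u$ solves \eqref{E:Floer} for $|s|\leq L$.

\begin{remark}
For $H=\pi\alpha(|z|^2-1)$, which generates $R_{2\pi\alpha}$, the leaves are the maps
$\xi+i\beta t+(\beta-2\pi\alpha)\int_0^s\chi$ with $\xi\in\C$.
\end{remark}

We need three facts. The first says that the graphs of the leaves foliate $\R^2\times\C$. It is proved in section
\ref{S:construction}.

\begin{theorem}\label{T:foliation}
For every $\xi\in\C$ there is a leaf $w_\xi$ with $w_\xi(0,0)=\xi$. Moreover there is a constant $M$,
depending on $H,p,q,\chi$, such that any two leaves $w,\tilde w$ satisfy
\begin{equation}\label{E:Harnack}
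   \sup_{\R^2}|w-\tilde w|\leq M\inf_{\R^2}|w-\tilde w|.
\end{equation}
\end{theorem}

In particular two leaves which agree at one point are equal, and $w_\xi$ depends continuously on $\xi$.
The second fact, proved in section \ref{S:energy}, is where the absence of periodic points is used.

\begin{proposition}\label{P:energy}
Let $\eps>|q\alpha-p|$. If $L$ is large enough, depending on $H,p,q,\eps$, then for every leaf $w$ the map
$u=e^w$ satisfies
\[
   \int_{-2}^2\int_0^q\|\partial_su\|^2\,dt\,ds\leq2\pi\eps.
\]
\end{proposition}

The third fact is local, and does not involve $p$, $q$ or $L$. It is proved in section \ref{S:local}.
Let $B_r:=\{(s,t)\,|\,s^2+t^2\leq r^2\}$.

\begin{proposition}\label{P:local}
There are $E_0,C_0>0$, depending only on $H$, with the following property. Let $u:B_2\to\C$ be a $C^1$ solution of
\eqref{E:Floer} with $u(0,t)\in D$ for $|t|\leq2$. If $E:=\int_{B_2}\|\partial_su\|^2\leq E_0$, then
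\[
   |u(0,1)-\varphi(u(0,0))|\leq C_0\sqrt E.
\]
\end{proposition}

\section{Proof of theorem \ref{T:main}}

\begin{proof}[Proof of theorem \ref{T:quant}]
Take $\alpha$ from \eqref{E:alpha} and $\eps_0:=E_0/2\pi$. Given $p,q,\eps$, choose $L$ as in proposition
\ref{P:energy}, and define a continuous map
\[
   \Psi:\C\to\C,\qquad\Psi(\xi):=w_\xi(0,1).
\]
If $w$ is a leaf then so are
\[
   w(s,t)+2\pi i,\qquad w(s,t+1),\qquad -\overline{w(-s,t)}.
\]
For the first two this is the periodicity of $V$. For the third it follows from \eqref{E:V} and the evenness of $\chi$.

Since a leaf is determined by its value at one point, the first symmetry shows that $\Psi$ commutes with
translation by $2\pi i$. The second gives $\Psi^j(\xi)=w_\xi(0,j)$ for $j\geq1$, and in particular
\[
   \Psi^q(\xi)=\xi+2\pi ip.
\]
Hence $\Psi$ is a homeomorphism. Now suppose $\Re w(0,t_0)=0$ for some leaf $w$ and some $t_0$. Then $w$ agrees
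at $(0,t_0)$ with its image under the third symmetry, so the two are equal, and $\Re w(0,t)=0$ for all $t$.
It follows that along any leaf
\begin{equation}\label{E:sign}
   \text{the sign of }\Re w(0,t)\text{ does not depend on }t.
\end{equation}
So $\Psi$ maps the half plane $\{x\leq0\}$ onto itself, and $\psi(e^\xi):=e^{\Psi(\xi)}$ defines a homeomorphism
of $D\setminus\{0\}$. It extends to the one point compactification $D$ by $\psi(0)=0$, and $\psi^q=\id_D$.
The restriction of $\Psi$ to $i\R$ is a lift of $\psi|_{\partial D}$. The properties of $\Psi$ above therefore
show that $\psi$ preserves orientation and has boundary rotation number $p/q$.

Let $z=e^\xi\in D\setminus\{0\}$ and $u=e^{w_\xi}$. Then $u(0,0)=z$, $u(0,1)=\psi(z)$, and $u(0,t)\in D$ for all $t$ by
\eqref{E:sign}. As $q\geq4$, proposition \ref{P:energy} bounds the energy of $u$ on $B_2$ by $2\pi\eps\leq E_0$.
Proposition \ref{P:local} gives $|\psi(z)-\varphi(z)|\leq C_0\sqrt{2\pi\eps}$.
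\end{proof}

To pass to theorem \ref{T:main} we use, as in \cite{Br1,LC}, two classical results.
\begin{enumerate}
\item[(a)] An orientation preserving homeomorphism of $D$ of finite order is conjugate to a rotation by a
homeomorphism of $D$ (Brouwer, Ker\'ekj\'art\'o, Eilenberg; see \cite{CK}).
\item[(b)] Every orientation preserving homeomorphism of $D$ is a uniform limit of elements of
$\Diff^\infty_+(D)$ (smoothing of surface homeomorphisms; see \cite{Mu}).
\end{enumerate}

\begin{proof}[Proof of theorem \ref{T:main}]
By Dirichlet's theorem there are integers $p_k$ and $q_k\geq4$ with $q_k\alpha-p_k\to0$. We do not require them to be
coprime. Theorem \ref{T:quant} gives periodic homeomorphisms $\psi_k\to\varphi$ which fix $0$ and have boundary
rotation numbers $p_k/q_k\to\alpha$. The rotation number of a circle homeomorphism is continuous in the
uniform topology, and is irrational when there is no periodic point \cite[section 11.1]{KH}. So $\alpha$ represents the
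rotation number of $\varphi|_{\partial D}$, and is irrational.

By (a), $\psi_k=h_k^{-1}R_{\theta_k}h_k$ for some homeomorphism $h_k$. After composing $h_k$ with complex
conjugation if necessary, we may assume it preserves orientation. Comparing boundary rotation numbers, we may then take
$\theta_k=2\pi p_k/q_k$. For large $k$ this rotation is not the identity, so its only fixed point is $0$, and
$h_k(0)=0$. By (b), $h_k$ is a uniform limit of elements of $\Diff^\infty_+(D)$, and composing these with
small diffeomorphisms we can make them fix $0$. The homeomorphisms of $D$ form a topological group
under uniform convergence. So for each $k$ one of these approximations, $g_k$, satisfies
$\sup_D|g_k^{-1}R_{2\pi p_k/q_k}g_k-\psi_k|\leq1/k$.
\end{proof}

\section{Calculation of the energy}\label{S:energy}
In this section $p$, $q$ and $\eps>|q\alpha-p|$ are fixed. For a $C^1$ loop
$z=e^{x+i\theta}:\R/q\Z\to\C\setminus\{0\}$ define the action
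\[
   \Act(z):=\int_0^q\big(\mu(x)\dot\theta-H_t(z)\big)\,dt.
\]

\begin{lemma}\label{L:action}
There is $\delta>0$ such that $|\Act(z)|\leq\pi\eps$ for every such loop with winding number $p$ and
$\int_0^q\|\dot z-X_t(z)\|^2dt\leq\delta$.
\end{lemma}
\begin{proof}
Otherwise there are loops $z_k$ with winding number $p$, with $|\Act(z_k)|>\pi\eps$, and with
$\int_0^q\|\dot z_k-X_t(z_k)\|^2dt\to0$. We may assume $z_k(0)\to y\in\Chat$. By lemma \ref{L:shadow},
$z_k(t)\to\varphi^t(y)$ uniformly on $[0,q]$. Hence $\varphi^q(y)=y$, and $y$ is $0$ or $\infty$. The reflection
$\sigma$ changes the sign of the action, and preserves the winding number and the integral above. So we may assume
$y=0$. Then $z_k\to0$ uniformly, and $\dot z_k$ is bounded in $L^2$. In $D$ we have
$\mu(x)\dot\theta=\frac12\Im(\bar z\dot z)-\frac12\dot\theta$, so by \eqref{E:alpha}
\[
   \Act(z_k)=-\pi p+\int_0^q\Big(\tfrac12\Im(\bar z_k\dot z_k)-H_t(z_k)\Big)dt\longrightarrow\pi(q\alpha-p).
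\]
This contradicts $|\Act(z_k)|>\pi\eps$.
\end{proof}

\begin{proof}[Proof of proposition \ref{P:energy}]
Let $w=x+i\theta$ be a leaf and $u=e^w$. Put
\[
   e(s):=\int_0^q\|\partial_su\|^2dt,\qquad A(s):=\int_0^q\big(\mu(x)\partial_t\theta-H^s_t(w)\big)dt.
\]
The pull-back of $d(\mu\,d\theta)=\rho\,dx\wedge d\theta$ under $w$ is
$\rho\langle\partial_sw,-i\partial_tw\rangle\,ds\wedge dt$. Also $\nabla H^s_t=-i\rho V^s_t$, so \eqref{E:leaf} gives
\[
   \rho\langle\partial_sw,-i\partial_tw\rangle-\langle\partial_sw,\nabla H^s_t\rangle
   =\rho|\partial_sw|^2=\|\partial_su\|^2.
\]
By Stokes' theorem, which is valid for $C^1$ maps and forms,
\begin{equation}\label{E:identity}
   A(s_+)-A(s_-)=\int_{s_-}^{s_+}e(s)\,ds-\int_{s_-}^{s_+}\chi'(s)\int_0^q\big(H_t(w)-\beta\mu(x)\big)dt\,ds
\end{equation}
for all $s_-<s_+$.

Outside the support of $\chi$ the function $W=w-i\beta t$ is holomorphic in $s+it$. It is bounded and
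$q$-periodic, so it has removable singularities at both ends of the cylinder. Therefore
$A(s)=\int_0^q\mu(x)\Im\partial_tW\,dt\to0$ as $s\to\pm\infty$. Since $\int|\chi'|=2$, identity \eqref{E:identity} yields
\[
   \int_\R e(s)\,ds\leq E_*:=2q\max|H|+2\pi|p|.
\]
This bound depends neither on $L$ nor on the leaf.

Take $L\geq2+E_*/\delta$, with $\delta$ from lemma \ref{L:action}. Then there are $s_-\in[-L,-2]$ and $s_+\in[2,L]$ with
$e(s_\pm)\leq\delta$. For $|s|\leq L$ we have $\chi'(s)=0$, $A(s)=\Act(u(s,\cdot))$, and
$\|\partial_su\|=\|\partial_tu-X_t(u)\|$. So $|A(s_\pm)|\leq\pi\eps$ by the lemma, and \eqref{E:identity} gives
\[
   \int_{-2}^2e(s)\,ds\leq A(s_+)-A(s_-)\leq2\pi\eps.\qedhere
\]
\end{proof}

\section{The local estimate}\label{S:local}

\subsection{The Cauchy transform}
Write $\zeta=s+it$ and $\dbar:=\partial_s+i\partial_t$, which is twice the usual operator. Let $\Sigma$ be either
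the plane $\C$ or the cylinder $Z:=\R\times\R/q\Z$, and let
\[
   K(\zeta)=\frac1{2\pi\zeta}\qquad\text{or}\qquad K(\zeta)=\frac1{2q}\coth\frac{\pi\zeta}q
\]
respectively. Fix a compact set $Q\subset\Sigma$. For a bounded measurable function $a$ vanishing outside $Q$ let
$Pa:=K*a$. We use the following standard properties.
\begin{enumerate}
\item[(P1)] $Pa\in W^{1,2}_{\mathrm{loc}}$ and $\dbar Pa=a$.
\item[(P2)] The supremum and the $\frac12$-H\"older seminorm of $Pa$ on $\Sigma$ are at most $C_Q\sup|a|$.
\item[(P3)] If $a$ is H\"older continuous on $\Sigma$, then $Pa$ is $C^1$.
\end{enumerate}
For the plane see \cite[chapter I]{Ve} or \cite[chapter 4]{AIM}. The case of the cylinder follows, because its kernel
differs from $1/(2\pi\zeta)$ by a holomorphic function near $0$, and is holomorphic and bounded away from $0$.

\begin{lemma}[Similarity principle]\label{L:similarity}
Let $\Omega\subset\Sigma$ be open, and let $v\in C^1(\Omega,\C)$ satisfy $|\dbar v|\leq N|v|$ on $\Omega\cap Q$ and $\dbar v=0$ on
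$\Omega\setminus Q$. Then $v=e^bh$, where $h$ is holomorphic on $\Omega$, and $b$ is continuous on $\Sigma$ with
$|b|\leq C_QN$.
\end{lemma}
\begin{proof}
Let $a=\dbar v/v$ at the points of $\Omega$ where $v\neq0$, and $a=0$ elsewhere. Then $|a|\leq N$, and $\dbar v=av$ on
$\Omega$. Put $b=Pa$. By (P1) and (P2), $h=e^{-b}v$ lies in $W^{1,2}_{\mathrm{loc}}$ and $\dbar h=0$. So $h$ is
holomorphic by Weyl's lemma.
\end{proof}

\subsection{Proof of proposition \ref{P:local}}
The annulus $B_2\setminus B_1$ has area $3\pi$. By the Cauchy--Schwarz inequality and Fubini's theorem there is
$r\in[1,2]$ with
\[
   \int_{\partial B_r}\|\partial_su\|\,d\tau\leq\sqrt{3\pi E},
\]
where $\tau$ is arclength, measured from the point $(0,r)$. Let $c$ be the trajectory of $X_t$ with $c(r)=u(0,r)$.
It lies in $D$. Equation \eqref{E:Floer} says that $\partial_tu-X_t(u)=i\partial_su$, so along $\partial B_r$
\[
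   \frac{du}{d\tau}-t'X_t(u)=(s'+it')\,\partial_su,\qquad|s'+it'|=1.
\]
Lemma \ref{L:shadow} now gives $d(u(s,t),c(t))\leq\Lambda_2^2\sqrt{3\pi E}$ on $\partial B_r$. Choose $E_0$ with
$\Lambda_2^2\sqrt{3\pi E_0}<1/2$. By \eqref{E:compare}, the function $v(s,t):=u(s,t)-c(t)$ satisfies
\[
   |v|\leq4\Lambda_2^2\sqrt{3\pi E}\qquad\text{on }\partial B_r.
\]
Next, $\dbar v=i(X_t(u)-X_t(c))$. So $|\dbar v|\leq N|v|$, where $N$ is a Lipschitz constant for the $X_t$ on $\C$,
which exists by lemma \ref{L:Lip}. Apply lemma \ref{L:similarity} in the plane with $Q=B_2$, and then the maximum
principle to $h$. This gives
\[
   \max_{B_r}|v|\leq e^{2C_QN}\max_{\partial B_r}|v|\leq C_1\sqrt E,
\]
where $C_1$ depends only on $H$. Both $(0,0)$ and $(0,1)$ lie in $B_r$, and $c(1)=\varphi(c(0))$. Therefore
\[
   |u(0,1)-\varphi(u(0,0))|\leq|v(0,1)|+\max_D|D\varphi|\cdot|v(0,0)|\leq C_0\sqrt E
\]
with $C_0=C_1(1+\max_D|D\varphi|)$. \qed

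\section{Construction of the foliations}\label{S:construction}
It remains to prove theorem \ref{T:foliation}. We follow the method of \cite{Ch,CR}, on the cylinder $Z$, with
$Q:=\supp\chi\times\R/q\Z$. A map $w$ is a leaf exactly when $W=w-i\beta t$ is a bounded $C^1$ function on $Z$
solving
\begin{equation}\label{E:dbar}
   \dbar W=F(\zeta,W),\qquad F(\zeta,W):=\chi(s)\big(iV_t(W+i\beta t)+\beta\big).
\end{equation}
The function $F$ is well defined on $Z\times\C$, because $\beta q=2\pi p$ and $V_t$ is $2\pi i$-periodic.
It vanishes for $\zeta\notin Q$. By lemma \ref{L:Lip} it is bounded and Lipschitz.

\subsection{Existence}
Fix $\xi\in\C$. For $W\in C^0(Q,\C)$ let $F_W$ be the function $\zeta\mapsto F(\zeta,W(\zeta))$, extended by zero
outside $Q$, and set
\[
   \mathcal TW:=\xi+PF_W-(PF_W)(0).
\]
Restricting to $Q$, we regard $\mathcal T$ as a map from $C^0(Q,\C)$ to itself. It is continuous, by (P2) and because
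$F$ is Lipschitz. As $F$ is bounded, (P2) and the Arzel\`a--Ascoli theorem show that its image is relatively
compact. Schauder's theorem states that a continuous self-map of a Banach space with relatively compact image has a
fixed point. Let $W$ be one.

The formula for $\mathcal TW$ extends $W$ to a bounded H\"older continuous function on $Z$ with $W(0)=\xi$.
Then $F_W=F(\cdot,W)$ is H\"older continuous on $Z$. By (P3) and (P1), $W$ is $C^1$ and solves \eqref{E:dbar}.
So $w_\xi:=W+i\beta t$ is a leaf with $w_\xi(0,0)=\xi$.

\subsection{Uniqueness}
The difference $v=w-\tilde w$ of two leaves is a bounded $C^1$ function on $Z$. By \eqref{E:dbar} it satisfies the
hypothesis of lemma \ref{L:similarity} with $\Omega=Z$, where $N$ is a Lipschitz constant for $F$. So $v=e^bh$
with $|b|\leq C_QN$. The holomorphic function $h$ is bounded on $Z$, and is therefore constant by Liouville's
theorem. This proves \eqref{E:Harnack} with $M=e^{2C_QN}$, and completes the proof of theorem
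\ref{T:foliation}. \qed

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms},
Trudy Moskov. Mat. Obshch. \textbf{23} (1970), 3--36.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal
mappings in the plane}, Princeton University Press, 2009.

\bibitem{Br1} B. Bramham, \emph{Periodic approximations of irrational pseudo-rotations using pseudoholomorphic curves},
Ann. of Math. (2) \textbf{181} (2015), 1033--1086; arXiv:1204.4694.

\bibitem{Br2} B. Bramham, \emph{Pseudo-rotations with sufficiently Liouvillean rotation number are $C^0$-rigid},
Invent. Math. \textbf{199} (2015), 561--580; arXiv:1205.6243.

\bibitem{Ch} E.~M. Chirka, \emph{The generalized Hartogs lemma and the nonlinear $\dbar$-equation} (Russian), in
Complex analysis in modern mathematics, FAZIS, Moscow, 2001, 19--31.

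\bibitem{CR} E.~M. Chirka and J.-P. Rosay, \emph{Remarks on the proof of a generalized Hartogs lemma},
Ann. Polon. Math. \textbf{70} (1998), 43--47.

\bibitem{CG} D. Connery-Grigg, \emph{Hamiltonian Floer theory on surfaces}, arXiv:2102.11231.

\bibitem{CK} A. Constantin and B. Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and
the sphere}, Enseign. Math. (2) \textbf{40} (1994), 193--204.

\bibitem{GJW} F. Gardiner, Y. Jiang and Z. Wang, \emph{Holomorphic motions and related topics}, arXiv:0802.2111.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems},
Cambridge University Press, 1995.

\bibitem{LC} P. Le Calvez, \emph{A finite dimensional approach to Bramham's approximation theorem},
Ann. Inst. Fourier \textbf{66} (2016), 2169--2202; arXiv:1307.5278.

\bibitem{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms},
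Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem{Sa} D. Salamon, \emph{Lectures on Floer homology}, in Symplectic geometry and topology,
IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999, 143--229.

\bibitem{Ve} I.~N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
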